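\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\mov}{\operatorname{MoV}}
\newcommand{\alg}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ox}{\bar{x}}

\title{A Simpler Proof of the Computational Barrier\\ for Differentially Private STV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A differentially private algorithm can report the winner of a Single Transferable Vote (STV) election reliably once the margin of victory is logarithmic in the number of candidates. Hillebrand, Manurangsi, Suppakitpaisarn, and Vajanopath showed that no polynomial-time algorithm matches this guarantee unless $\mathrm{NP}\subseteq\mathrm{BPP}$. We give a simpler proof of their theorem, for the same range of parameters. Our reduction starts from unrestricted SAT and uses three candidates and two elimination rounds per variable. Its soundness needs no information about the order of eliminations: if the formula is unsatisfiable, the default winner is far from last place in every set of candidates.
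\end{abstract}

\section{Introduction}

Differential privacy (DP) limits what a published result can reveal about any one participant~\cite{DMNS06}. When the result is the winner of an election, this protection has a price. A private algorithm must sometimes name the wrong candidate, and one can only ask it to be right when the election is not close.

Hillebrand, Manurangsi, Suppakitpaisarn, and Vajanopath~\cite{HMSV26} quantified this price through the \emph{margin of victory} (MoV), the number of rankings that must be altered to change the winner~\cite{Xia12}. With $m$ candidates and privacy budget $\eps$, they showed that the exponential mechanism~\cite{MT07} errs with probability at most $\gamma$ once the margin reaches $O(\log(m/\gamma)/\eps)$. For many voting rules such a guarantee is available in polynomial time. For Single Transferable Vote (STV), they proved that it is not, unless $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite[Theorem~3.3]{HMSV26}.

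Nearly all the work in their proof goes into a gap reduction for the MoV of STV. It starts from a bounded-occurrence version of 3SAT~\cite{BKS03} and determines the shape of the whole elimination sequence for every profile near the constructed one. Both directions of the reduction depend on this description.

\paragraph{Our contributions.}
We prove the same theorem (Theorem~\ref{thm:main}) by a simpler reduction. The only outside result we use is the NP-hardness of SAT~\cite{Cook71}. Table~\ref{tab:comparison} compares the two proofs. The savings have three sources.

First, we never follow the eliminations for an unsatisfiable formula. If both literals of a variable remain, they split their votes, and one of them is behind the default winner. If no such pair remains, some clause has lost all its literals, and its voters support the default winner. So nothing has to force the election to encode a truth assignment.

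Second, a variable needs only one auxiliary candidate, because we break the symmetry between its two literals. The variable is true unless a few extra voters support this candidate, in which case it is false.

Third, the voters for a clause list its literals in the reverse of the order in which the variables are decided. They therefore never transfer to an undecided variable, and no bound on the number of occurrences is needed.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lll}
\hline
 & \textbf{Proof in \cite{HMSV26}} & \textbf{This paper}\\
\hline
Starting problem & 3SAT, each literal at most twice & SAT\\
Candidates for $N$ variables & $4N+2$ & $3N+2$\\
Rounds to decide a variable & $3$ & $2$\\
Eliminations analyzed for & all nearby profiles & one explicit profile\\
Soundness uses the elimination order & yes & no\\
\hline
\end{tabular}
\caption{The two reductions behind Theorem~\ref{thm:main}.}
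\label{tab:comparison}
\end{table}

Several ideas are inherited. Steering a sequence of close STV rounds with one ranking goes back to Bartholdi and Orlin~\cite{BO91}. From~\cite{HMSV26} we keep the use of literal and selection candidates, clause voters who settle a contest between two finalists, and the repetition test of Section~\ref{sec:dp}. Georgiev and Hopkins~\cite{GH22} had earlier derived computational lower bounds from group privacy and a small failure probability. Our variable gadget exploits the effect behind the classical non-monotonicity of STV, in which extra support for one candidate changes which rival is eliminated~\cite{DK77,FB83}. Finally, Boehmer, Bredereck, and Peters~\cite[Theorem~6.2]{BBP23} gave a simple SAT reduction for deciding whether a candidate wins STV under some way of breaking ties. Ties can be broken freely in that problem, whereas here $O(\log m)$ voters must steer all the rounds.

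\paragraph{Organization.}
After the preliminaries, Section~\ref{sec:barrier} states the theorem. Section~\ref{sec:hardness} gives the reduction, and Section~\ref{sec:dp} applies it to private algorithms.

\section{Preliminaries}

Logarithms are natural.

\subsection{Voting}

A \emph{profile} $\bpi$ is a list of $n$ rankings of a set $\cC$ of $m$ candidates. Two profiles of the same length are \emph{$k$-neighbors} if at most $k$ of their rankings differ. At a set $S\subseteq\cC$ of remaining candidates, each voter \emph{votes for} her favorite member of $S$. We say that $c$ \emph{leads} $d$ by $\Delta$ at $S$, or that $d$ \emph{trails} $c$ by $\Delta$, if $c$ has at least $\Delta$ more votes than $d$.

STV starts from $S=\cC$ and repeatedly eliminates a candidate with the fewest votes. The last one left is the winner $r(\bpi)$. Ties are broken by any fixed rule.

\begin{definition}[Margin of Victory]
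$\mov(\bpi)$ is the least $k$ such that some $k$-neighbor of $\bpi$ has a winner other than $r(\bpi)$.
\end{definition}

\begin{definition}[Usefulness~\cite{HMSV26}]
An algorithm $\alg$ is \emph{$(\tau,\gamma)$-useful} if $\Pr[\alg(\bpi)=r(\bpi)]\ge1-\gamma$ whenever $\mov(\bpi)\ge\tau$.
\end{definition}

We bound margins by the following standard observation, which also underlies the STV certificates of~\cite{HMSV26}.

\begin{lemma}\label{lem:stable}
Suppose that in $\bpi$, candidate $c$ leads some candidate by $2k$ at $S$, where $k\ge1$ is an integer. Then no $(k-1)$-neighbor of $\bpi$ eliminates $c$ from $S$.
\end{lemma}

\begin{proof}
Each altered ranking reduces the lead by at most $2$, so the lead stays positive.
\end{proof}

\subsection{Differential Privacy}

\begin{definition}[DP~\cite{DMNS06}]
An algorithm $\alg$ is \emph{$\eps$-DP} if $\Pr[\alg(\bpi')\in E]\le e^{\eps}\Pr[\alg(\bpi)\in E]$ for every event $E$ and all $1$-neighbors $\bpi,\bpi'$.
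\end{definition}

Altering one ranking at a time gives \emph{group privacy}: for $k$-neighbors, the same inequality holds with $e^{k\eps}$ in place of $e^\eps$.

\section{Computational Barrier for STV}
\label{sec:barrier}

Our goal is the following result.

\begin{theorem}[{\cite[Theorem~3.3]{HMSV26}}]\label{thm:main}
Fix constants $C_1,C_2,C_3,\eps>0$ and $\gamma\in(0,1)$ with $C_3>4C_1$. If some $\eps$-DP algorithm for STV runs in time $(nm)^{O(1)}$ and is both $(C_1\log(m)/\eps,\gamma)$-useful and $(m^{C_2},m^{-C_3})$-useful, then $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

\paragraph{Proof sketch.}
We turn a formula into a profile with two distinguished candidates $w$ and $a$. If the formula is unsatisfiable, $w$ wins by a polynomially large margin, so the algorithm outputs $a$ with probability at most $m^{-C_3}$. If it is satisfiable, altering about $4C_1\log(m)/\eps$ rankings makes $a$ win by a margin of $C_1\log(m)/\eps$. By group privacy, the algorithm then outputs $a$ on the unaltered profile with probability $\Omega(m^{-4C_1})$. Polynomially many runs tell these cases apart.

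\section{Hardness of Approximation for STV}
\label{sec:hardness}

This section does not involve privacy. Let $\Phi$ be a CNF formula with variables $x_1,\dots,x_N$ and $M\ge1$ clauses. We may assume that each clause is nonempty and mentions no variable twice.

\begin{theorem}\label{thm:gap}
Given $\Phi$ and integers $1\le\tau\le T$, one can construct in time $\mathrm{poly}(N,M,T)$ a profile $\bpi$ with $n\le500N(N+M)T$ voters and $m=3N+2$ candidates, among them $w$ and $a$, such that:
\begin{itemize}
\item (YES) If $\Phi$ is satisfiable, then some $4\tau$-neighbor $\bpi'$ of $\bpi$ has $r(\bpi')=a$ and $\mov(\bpi')\ge\tau$.
\item (NO) If $\Phi$ is unsatisfiable, then $r(\bpi)=w$ and $\mov(\bpi)\ge T$.
\end{itemize}
\end{theorem}

The corresponding gap theorem of~\cite{HMSV26} has a stronger YES case: one profile serves many values of $\tau$, and $2\tau$ changes suffice. Theorem~\ref{thm:main} needs neither feature. Nor do the two inapproximability results of~\cite{HMSV26}, which we recover as a by-product.

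\begin{corollary}
For every constant $\zeta\in(0,1)$, it is NP-hard to approximate within a factor of $n^{1-\zeta}$ either the MoV of STV or the number of rankings that must be altered to make a given losing candidate win.
\end{corollary}

\begin{proof}
Put $b=500N(N+M)$, $\tau=1$ and $T=\lceil(5b)^{1/\zeta}\rceil$, so that $n^{1-\zeta}\le bT^{1-\zeta}\le T/5$. If $r(\bpi)\ne w$, then $\Phi$ is satisfiable. Otherwise, with $a$ as the given candidate, both quantities are at most $4$ in the YES case and at least $T\ge5n^{1-\zeta}$ in the NO case.
\end{proof}

\subsection{Reduction and Proof of Theorem~\ref{thm:gap}}

Set
\[
g=2\tau,\qquad t=2T,\qquad L=30(N+M)t,\qquad L_i=L+3ig\quad(1\le i\le N).
\]
The choice of $L$ only serves to ensure that
\begin{equation}\label{eq:small}
2g\le 2t\le 2Mt\le 0.1L\qquad\text{and}\qquad L_i\le1.1L .
\end{equation}

The candidates are the two \emph{finalists} $w,a$ and, for each variable, a \emph{block} $B_i=\{z_i,x_i,\ox_i\}$ consisting of a \emph{selection candidate} $z_i$ and the two literals. There are three kinds of voters. Candidates not mentioned in a ranking come last, in any order.
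\begin{itemize}
\item \emph{Finalist Voters:} $2L$ voters rank $w\succ a$, and $2L+t$ voters rank $a\succ w$.
\item \emph{Clause Voters:} for each clause, $2t$ voters rank its literals in order of \emph{decreasing} variable index, followed by $w\succ a$.
\item \emph{Block Voters for $B_i$:} three groups of voters rank
\[
z_i\succ x_i\succ\ox_i\succ w\succ a,\qquad
x_i\succ\ox_i\succ w\succ a,\qquad
\ox_i\succ x_i\succ w\succ a .
\]
Their sizes are chosen so that, counting the Clause Voters as well,
\begin{equation}\label{eq:first}
z_i,\ x_i,\ \ox_i\quad\text{are ranked first by exactly}\quad L_i-2g,\ \ L_i-g,\ \ L_i\quad\text{voters.}
\end{equation}
\end{itemize}
Thus the first-round scores of $z_1,x_1,\ox_1,z_2,\dots,\ox_N$ rise in equal steps of $g$. By~\eqref{eq:small}, there are at most $0.1L$ Clause Voters, so each group of Block Voters has size between $0.9L$ and $1.1L$. In total, $n\le3.3NL+4.1L\le500N(N+M)T$.

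Only the Block Voters for $B_i$ and the Clause Voters can rank a member of $B_i$ above a finalist. Hence $\bpi$ has the following two properties.
\begin{enumerate}
\item[(P1)] At any set containing a finalist, the members of a block have at most $3.4L$ votes together.
\item[(P2)] At any set containing exactly one finalist, that finalist receives the votes of all Finalist Voters, at least $4L$. By (P1), it leads every other candidate by $0.6L\ge t$.
\end{enumerate}

\paragraph{Completeness.}
Fix a satisfying assignment. Obtain $\bpi'$ from $\bpi$ by taking $2g=4\tau$ of the Finalist Voters who rank $w$ first, and moving the selection candidates of the false variables to the top of their rankings, in order of increasing index. Call these voters \emph{witnesses}.

For $0\le i\le N$, let $S_i$ consist of the finalists, the true literals of $x_1,\dots,x_i$, and the blocks $B_{i+1},\dots,B_N$. In particular, $S_0=\cC$. We claim that for each $i\ge1$, STV on $\bpi'$ passes from $S_{i-1}$ to $S_i$ in two rounds, and that both times the eliminated candidate trails all others by $g$.

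Consider the votes at $S_{i-1}$. Every candidate outside $B_i$ has at least $L_i+g$ votes. For later blocks this follows from~\eqref{eq:first}. For the rest, note that $L_i+g\le1.2L$, while each finalist has at least $2L-2g\ge1.9L$ votes, and the true literal of each earlier block has the votes of all its Block Voters, at least $2.7L$.

Apart from the witnesses, a voter who ranks a member of $B_i$ above $w$ has her first choice in $B_i\cup\dots\cup B_N$, because clauses are listed by decreasing index. She therefore still votes for her first choice. The witnesses vote for $z_i$ if $x_i$ is false, and for a candidate outside $B_i$ otherwise. So~\eqref{eq:first} gives the votes within $B_i$:
\[
\begin{array}{l|ccc}
 & z_i & x_i & \ox_i\\
\hline
x_i\text{ true} & L_i-2g & L_i-g & L_i\\
x_i\text{ false} & L_i & L_i-g & L_i
\end{array}
\]
\begin{itemize}
\item If $x_i$ is true, then $z_i$ is eliminated. Its votes pass to $x_i$, which reaches at least $1.8L$. Candidate $\ox_i$ stays at $L_i$ and is eliminated next.
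\item If $x_i$ is false, then $x_i$ is eliminated. Its Block Voters pass to $\ox_i$, which reaches at least $1.8L$, and its Clause Voters pass to earlier blocks or to $w$. Candidate $z_i$ stays at $L_i$ and is eliminated next.
\end{itemize}
The remaining candidates never lose votes, so each of these eliminations is by a gap of at least $g$. This proves the claim.

At $S_N$ and its subsets no selection candidate remains, so $\bpi'$ and $\bpi$ give the same votes. At $S_N$, every Block Voter votes for a true literal. So does every Clause Voter, since the assignment is satisfying. Thus $w$ has exactly $2L$ votes, $a$ has $2L+t$, and each literal has at least $2.7L$. Hence $w$ trails all others by $t\ge g$ and is eliminated. From then on, $a$ leads all others by $t\ge g$, by (P2).

Since $g=2\tau$, Lemma~\ref{lem:stable} shows that every $(\tau-1)$-neighbor of $\bpi'$ makes the same first $2N+1$ eliminations and never eliminates $a$ afterwards. Therefore $r(\bpi')=a$ and $\mov(\bpi')\ge\tau$.

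\paragraph{Soundness.}
Suppose that $\Phi$ is unsatisfiable, and let $S$ be \emph{any} set containing $w$ and at least one other candidate. We claim that in $\bpi$, candidate $w$ leads some member of $S$ by $t$.
\begin{itemize}
\item If $a\notin S$, this is (P2).
\item If $x_i,\ox_i\in S$ for some $i$, then by (P1) one of the two has at most $1.7L$ votes, while $w$ has at least $2L\ge1.7L+t$.
\item Otherwise $a\in S$, and some assignment makes all literals in $S$ true. This assignment violates a clause, so that clause has no literal in $S$, and its $2t$ voters vote for $w$. Thus $w$ has at least $2L+2t$ votes, while $a$ has exactly $2L+t$.
\end{itemize}
Since $t=2T$, Lemma~\ref{lem:stable} shows that no $(T-1)$-neighbor of $\bpi$ ever eliminates $w$. Therefore $r(\bpi)=w$ and $\mov(\bpi)\ge T$. \qed

\section{Computational Hardness for DP Algorithms}
\label{sec:dp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
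Let $\alg$ be an algorithm as in the theorem, and fix a rational $C$ with $4C_1<C<C_3$. Given a formula $\Phi$, let $m=3N+2$ and construct the profile $\bpi$ of Theorem~\ref{thm:gap} with\footnote{The constants need not be computable. Increasing $C_1$ or $C_2$ only weakens the assumption on $\alg$, so we may take $C_1/\eps$ rational and $C_2$ an integer while keeping $C_3>4C_1$. Overestimating $\tau$ by $O(1)$ affects only the constant factor in~\eqref{eq:p}.}
\[
\tau=\lceil C_1\log(m)/\eps\rceil,\qquad T=\max\{\tau,\lceil m^{C_2}\rceil\}.
\]
Run $\alg(\bpi)$ independently $R=\lceil m^{C}\rceil$ times, and declare $\Phi$ satisfiable if and only if some run outputs $a$. This takes polynomial time. Write $p=\Pr[\alg(\bpi)=a]$.
\begin{itemize}
\item (YES) If $\Phi$ is satisfiable, the first usefulness guarantee gives $\Pr[\alg(\bpi')=a]\ge1-\gamma$ for the $4\tau$-neighbor $\bpi'$. By group privacy,
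\begin{equation}\label{eq:p}
p\ge(1-\gamma)e^{-4\tau\eps}\ge(1-\gamma)e^{-4\eps}\,m^{-4C_1}.
\end{equation}
The test errs with probability at most $e^{-pR}$, which tends to $0$ as $m\to\infty$ because $C>4C_1$.
\item (NO) If $\Phi$ is unsatisfiable, the second usefulness guarantee gives $p\le m^{-C_3}$. The test errs with probability at most $pR$, which tends to $0$ because $C<C_3$.
\end{itemize}
By adding unused variables to $\Phi$, we may assume that $m$ is large enough for both error probabilities to be at most $1/3$. Hence SAT is in BPP, and $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proof}

\section{Conclusion}

We reproved the computational barrier for private STV by a direct reduction from SAT. The eliminations are traced only once, for a profile built from a satisfying assignment. For an unsatisfiable formula, three comparisons of vote counts protect the default winner at every set of candidates. It would be interesting to know whether soundness arguments of this kind give similar barriers for other elimination rules, such as those of Coombs and Baldwin.

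\end{document}
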